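\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{I}}
\def\KK{\mathcal{K}}
\def\UU{\mathcal{U}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\Spc{\mathsf{Spc}}
\def\Sp{\mathsf{Sp}}
\def\Set{\mathsf{Set}}
\def\Ab{\mathsf{Ab}}
\def\Der{\mathsf{D}}
\def\Id{\mathsf{Id}}
\def\id{\mathsf{id}}
\def\map{\mathsf{map}}
\def\Hom{\mathsf{Hom}}
\def\Nat{\mathsf{Nat}}
\def\End{\mathsf{End}}
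\def\Tot{\operatorname{\mathsf{Tot}}}
\def\colim{\operatorname*{colim}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Bousfield--Kan completion and Eilenberg--MacLane spaces]{Bousfield--Kan completion as the codensity $\infty$-monad of Eilenberg--MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farjoun and Ivanov characterized the Bousfield--Kan completion $R_\infty$ as the terminal $\infty$-monad preserving the empty space and all products of Eilenberg--MacLane spaces of $R$-modules. We show that products are not needed. For every nonzero commutative ring $R$, the functor $R_\infty$ is the terminal $\infty$-monad preserving the spaces $K(F,n)$ with $F$ a free $R$-module, and we determine exactly which sets of degrees $n$ suffice. Whether the rank of $F$ can be bounded depends on set theory. If a strongly compact cardinal exists, then $R_\infty$ is the terminal $\infty$-monad preserving some single space if and only if the measurable cardinals are bounded. We also extend the general theorem of Farjoun and Ivanov on monad completions to a class of coaugmented functors with no monad structure.
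\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Main results}

Let $\DD$ be a full subcategory of an $\infty$-category $\CC$. Extending the inclusion $\DD\to\CC$ to all of $\CC$ by a right Kan extension gives the \emph{codensity $\infty$-monad} $T_\DD$. A coaugmented endofunctor $(G,\eta)$ \emph{preserves} $\DD$ if $\eta_d$ is an equivalence for all $d\in\DD$. Farjoun and Ivanov proved that $T_\DD$ is terminal both among coaugmented functors and among $\infty$-monads preserving $\DD$ \cite[Th.~5.5]{FI25}. They identified the completion $\Tot M^{\bullet+1}$ of an $\infty$-monad $M$ with the codensity $\infty$-monad of the objects admitting an $M$-algebra structure \cite[Th.~7.2]{FI25}. From this they deduced their description of the Bousfield--Kan completion \cite[Th.~7.8]{FI25}:
\[
R_\infty\simeq T_{\KK(R)}.
\]
Here $\KK(R)$ consists of the empty space and all products $\prod_{n\geq0}K(A_n,n)$, where the $A_n$ are $R$-modules.

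The universal property gets stronger as the subcategory gets smaller, so we ask how much of $\KK(R)$ is needed. The argument of \cite{FI25} requires the terms of the cosimplicial resolution to lie in the subcategory, and these terms are infinite products. Products cannot be dropped for a formal reason: the codensity monad of a two-point set does not preserve a four-point set.

Fix a nonzero commutative ring $R$. For $S\subseteq\NN=\{0,1,\dots\}$, consider the full subcategories
\[
\EE(R,S)\subseteq\KK(R,S)\subseteq\Spc ,
\]
where $\KK(R,S)$ is spanned by the spaces $K(A,n)$ with $n\in S$ and $A$ an $R$-module, and $\EE(R,S)$ by those with $A$ free. We call $R$ \emph{split} if $R\cong R_1\times R_2$ for nonzero rings with $R_1\otimes_\ZZ R_2=0$. For example, $\ZZ/6$ is split, while fields and subrings of $\QQ$ are not.

\begin{theorem*}[Th.~\ref{th:main}]
The following are equivalent.
\begin{itemize}
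\item[(a)] $R_\infty\simeq T_{\EE(R,S)}$ as coaugmented functors.
\item[(b)] $R_\infty\simeq T_{\KK(R,S)}$ as coaugmented functors.
\item[(c)] The set $S$ is infinite, and either $0\in S$ or $R$ is not split.
\end{itemize}
\end{theorem*}

\begin{corollary*}[Cor.~\ref{cor:terminal}]
$R_\infty$ is the terminal coaugmented functor, and the terminal $\infty$-monad, preserving the spaces $K(F,n)$, where $F$ is a free $R$-module and $n\geq0$.
\end{corollary*}

For $R=\ZZ$, $\QQ$ or $\ZZ/p$, any infinite set of degrees suffices. The characterization then holds on all spaces, including disconnected ones, even if the spaces to be preserved are all highly connected.

The category $\EE(R,S)$ is still large. The strongest characterization of this kind would use one space, and its validity depends on large cardinals. We write $R^{(\lambda)}$ for the free module of rank $\lambda$.

\begin{theorem*}[Cor.~\ref{cor:unbounded} and Th.~\ref{th:small}]\
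\begin{itemize}
\item[(a)] Suppose that there is a proper class of measurable cardinals. Then $R_\infty$ is not the codensity $\infty$-monad of any small subcategory. If $R$ is a field and $\DD\subseteq\KK(R)$ is any full subcategory, then $R_\infty\simeq T_\DD$ if and only if, for infinitely many $n$, the groups $\pi_nY$, $Y\in\DD$, have unbounded cardinality.
\item[(b)] Suppose that the measurable cardinals are bounded and that a strongly compact cardinal exists. Then, for a suitable cardinal $\lambda$, the functor $R_\infty$ is the terminal $\infty$-monad preserving the single space $\prod_{n\geq0}K(R^{(\lambda)},n)$.
\end{itemize}
\end{theorem*}

Both cases can occur. If $\kappa$ is supercompact and $\theta$ is the next inaccessible cardinal, then (a) applies to the universe $V_\kappa$ and (b) to the universe $V_\theta$. So, granting the consistency of these large cardinals, the usual axioms do not decide whether one space suffices.

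The general theorem on completions also holds under weaker hypotheses.

\begin{theorem*}[Th.~\ref{th:coaugmented}]
Let $(F,\eta)$ be a coaugmented endofunctor such that each map $\eta_{Fc}\colon Fc\to F^2c$ has a left inverse, and suppose that the limit $\widehat F$ of the semi-cosimplicial object $F^{\bullet+1}$ exists. If $\DD$ contains the image of $F$, then $T_\DD\simeq\widehat F$ if and only if $\widehat F$ preserves $\DD$.
\end{theorem*}

\subsection{The method}

Functors that are right Kan extended from $\DD$ are closed under limits. So we look for a presentation of $R_\infty$ as a limit of such functors, and do not look for a cofinal diagram. A polynomial functor of the chain complex of a space is extended from $\EE(R,S)$, because a bounded complex is a finite totalization of modules placed in one high degree. On connected spaces, $R_\infty$ is a limit of such functors. To reach disconnected spaces we use joins with finite sets and a product argument. Bounding the rank requires the vanishing of certain higher derived limits, which is proved in the appendix.

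\subsection{Earlier work}

The closest results are those of \cite{FI25} recalled above. For ordinary categories, see \cite{Lei13,FI23}; in particular, \cite{FI23} studies the terminal monad preserving one object. Isbell proved that the category of sets has a small codense subcategory if and only if the measurable cardinals are bounded \cite[Th.~A.5]{AR94}. See \cite{ABCPR} for vector spaces, and \cite{GPR26} for a related role of measurable cardinals in presentable $\infty$-categories. Isbell's theorem concerns ordinary limits, whereas homotopy limits also involve $\lim^s$ for $s>0$.

Several of our tools come from elsewhere. Theorem~\ref{th:coaugmented} is close to the work of Bousfield \cite{Bou03} and Libman \cite{Lib03} on resolutions, and its proof is the classical extra degeneracy argument. That polynomial functors preserve finite totalizations is used by Brantner and Mathew \cite{BM19}. Hopkins and Goerss used the cosimplicial join to describe $\ZZ_\infty$ on connected spaces; see \cite{Eld11}. Ultrapowers as exact functors attached to measurable cardinals appear in \cite{Bla76}. Bergfalk and Lambie-Hanson used strong compactness to trivialize cocycles on ordinals \cite[Th.~3.9]{BLH19}, and the appendix starts from the same idea.

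\subsection{A remaining question}

We do not know whether the strongly compact cardinal in (b) can be omitted. It is used only to supply the ultrafilter in Theorem~\ref{th:vanishing}. Sections \ref{sec:extended}--\ref{sec:main} use no measurable or strongly compact cardinals.

\subsection{Conventions}

As in \cite{FI25}, we fix a universe of small sets and work inside a larger one. All cardinals are small, and Kan extensions are pointwise. We write $\Spc$, $\Spc_*$, $\Sp$ and $\Der(R)$ for the $\infty$-categories of spaces, pointed spaces, spectra and complexes of $R$-modules, with homological grading. An object is $n$-connective if its homotopy groups vanish below degree $n$. The functor
\[
L\colon\Spc_*\longrightarrow\Der(R)_{\geq0},\qquad LX=R\otimes\Sigma^\infty X,
\]
of reduced chains is left adjoint to $\Omega^\infty$, and $M=\Omega^\infty L$ is the associated monad. On pointed spaces $R_\infty=\Tot M^{\bullet+1}$. We use that $R_\infty$ preserves the objects of $\KK(R)$, inverts $R$-homology equivalences, and commutes with disjoint unions \cite[Ch.~I, \S\S5, 7]{BK72}, \cite[\S7.4]{FI25}. In particular, it preserves all sets.

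\tableofcontents

\section{\bf Functors extended from a subcategory}\label{sec:extended}

This section collects the formal properties of right Kan extensions that we need. We derive from them a criterion for $T_\DD$ to preserve products, and the general theorem on completions.

\subsection{Closure properties}

We call a functor $G$ on $\CC$ \emph{$\DD$-extended} if it is a right Kan extension of $G|_\DD$. This can be tested after embedding the target into its category of large presheaves, so we may assume that the target has all the limits involved. A coaugmented endofunctor is equivalent to $T_\DD$ if and only if it preserves $\DD$ and is $\DD$-extended.

\begin{lemma}\label{lem:kan}\
\begin{itemize}
\item[(a)] A limit of $\DD$-extended functors is $\DD$-extended. If $G$ is $\DD$-extended and $H\to H'$ is an equivalence on $\DD$, then $\Nat(H',G)\simeq\Nat(H,G)$.
\item[(b)] Let $\DD\subseteq\DD'$. Then $G$ is $\DD$-extended if and only if it is $\DD'$-extended and $G|_{\DD'}$ is $\DD$-extended. The last condition is automatic if every object of $\DD'$ is a retract of an object of $\DD$.
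\item[(c)] Let $V\colon\CC\to\BB$ have a right adjoint $U$, and let $\EE\subseteq\BB$ be a full subcategory with $U(\EE)\subseteq\DD$. If $\Phi$ is $\EE$-extended, then $\Phi V$ is $\DD$-extended.
\item[(d)] Let $c\to c_j$ be a cone such that $\colim_j\map(c_j,d)\simeq\map(c,d)$ for all $d\in\DD$. Then every $\DD$-extended functor takes it to a limit cone.
\item[(e)] If $\DD$ contains a terminal object of $\CC$, then constant functors are $\DD$-extended.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) are standard; see \cite[\S4.3.2]{HTT} and \cite[Tags 0314, 03YQ]{Ker}. In (c), the functor $\Phi V$ is the right Kan extension of $\Phi$ along $U$. Hence it is the right Kan extension of $\Phi|_\EE$ along $\EE\to\DD\subseteq\CC$, and so it is the right Kan extension of a functor on $\DD$. In (d), the value $G(c)$ is the limit of $G|_\DD$ weighted by $\map(c,-)|_\DD$, and colimits of weights give limits. In (e), the category $\DD_{c/}$ has a terminal object, so it is weakly contractible.
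\end{proof}

\begin{lemma}\label{lem:product}
Let $\CC$ have finite products, let $\DD$ contain the terminal object, and suppose that $T=T_\DD$ exists. Assume that the functor $Z\mapsto T(Z\times Z)$ and all the functors $X\mapsto T(X\times Y)$ are $\DD$-extended. Then $T$ preserves binary products.
\end{lemma}
\begin{proof}
Consider the functors $P=X\times Y$, $A=T(X\times Y)$ and $B=TX\times TY$ of two variables, with the maps $P\to A\to B$. Let $H$ be $A$ or $B$.

The diagonal $\delta\colon\CC\to\CC\times\CC$ is left adjoint to $P$. So $\Nat(GP,H)\simeq\Nat(G,H\delta)$ naturally in the endofunctor $G$. Since $H\delta$ is $\DD$-extended, Lemma~\ref{lem:kan}(a) applied to $\Id\to T$ gives $\Nat(A,H)\simeq\Nat(P,H)$.

The functor $H$ is also $\DD$-extended in each variable. Applying the same lemma to each of the maps $X\times Y\to TX\times Y\to TX\times TY$ gives $\Nat(B,H)\simeq\Nat(P,H)$.

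Thus $\Nat(B,H)\to\Nat(A,H)$ is an equivalence for $H=A$ and for $H=B$. Hence $A\to B$ is an equivalence.
\end{proof}

\subsection{Completion without a monad structure}

A coaugmented endofunctor $(F,\eta)$ determines a monoidal functor $\Delta_+^{\sf inj}\to\End(\CC)$, $[s]\mapsto F^{s+1}$, where $\Delta_+^{\sf inj}$ is the category of finite ordinals and injective monotone maps \cite[\S3.2]{FI25}. Let $\widehat F$ be its limit over the nonempty ordinals. If $F$ is an $\infty$-monad, this is the usual completion.

\begin{theorem}\label{th:coaugmented}
Suppose that $\widehat F$ exists pointwise and that $\eta_{Fc}$ has a left inverse for every $c$. Let $\DD$ be a full subcategory containing all objects $Fc$. Then $T_\DD$ exists and is equivalent to $\widehat F$ as a coaugmented functor if and only if $\widehat F$ preserves $\DD$.
\end{theorem}
\begin{proof}
Let $\II$ be spanned by the objects $Fc$. Fix $c\in\CC$, $d\in\II$ and a left inverse $r$ of $\eta_d$. Consider the augmented semi-simplicial spaces
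\[
X_s=\map(F^{s+1}c,d),\qquad X'_s=\map(F(F^{s+1}c),d),\qquad s\geq-1 .
\]
Precomposition with $\eta$ is a map $X'\to X$, and $f\mapsto r\circ Ff$ is a section of it. The natural inclusions $[0]\to[0]\star[s]\leftarrow[s]$ show that $|X'|\to|X|$ is homotopic to the composite $|X'|\to X'_{-1}=X_0\to|X|$. So the identity of $|X|$ is homotopic to
\[
|X|\longrightarrow X_{-1}\longrightarrow X_0\longrightarrow|X| .
\]
The composite $X_{-1}\to X_0\to|X|\to X_{-1}$ is also the identity. Hence $|X|\simeq X_{-1}$.

Let $T$ be the right Kan extension of $\II\to\CC$, formed in presheaves. By Lemma~\ref{lem:kan}(d), there are equivalences $T\simeq\lim TF^{\bullet+1}\simeq\lim F^{\bullet+1}$ under $\Id$. Thus $\widehat F\simeq T_\II$. By Lemma~\ref{lem:kan}(b), the functor $\widehat F$ is $\DD$-extended for every $\DD\supseteq\II$, and the statement follows.
\end{proof}

\section{\bf Tame functors}\label{sec:tame}

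In this section we isolate a class of functors of complexes that behave like polynomial functors. We show that they approximate the iterates of $M$ on connected spaces, and that they give functors extended from Eilenberg--MacLane spaces.

\subsection{Bounded cosimplicial objects}

A cosimplicial object $X$ of a stable presentable $\infty$-category has a Dold--Kan decomposition $X^s\simeq\bigoplus_{[s]\twoheadrightarrow[a]}N^aX$. The fiber of $\Tot_sX\to\Tot_{s-1}X$ is $\Omega^sN^sX$. We call $X$ \emph{bounded} if $N^sX=0$ for $s\gg0$. In that case $\Tot X$ is a finite limit. So exact functors preserve bounded objects and their totalizations.

\begin{definition}
A functor $\Psi$, whose source and target are each $\Der(R)$ or $\Sp$, is \emph{tame} if:
\begin{itemize}
\item[(T1)] it preserves bounded cosimplicial objects and their totalizations;
\item[(T2)] it preserves filtered colimits;
\item[(T3)] it preserves connective objects, and, for each $n\geq0$, it preserves those maps of connective objects that have $n$-connective fiber.
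\end{itemize}
\end{definition}

The identity, the suspension, a constant functor with connective value, the forgetful functor $\Der(R)\to\Sp$ and its left adjoint are tame. Tame functors are closed under composition and under extensions, and in particular under finite sums.

\begin{lemma}\label{lem:tensor}
A pointwise tensor product of two tame functors is tame. The functors $W\mapsto(W^{\otimes j})_{h\Sigma_j}$ on $\Sp$ are tame.
\end{lemma}
\begin{proof}
Conditions (T2) and (T3) are clear. Let $X$ and $Y$ be bounded. Then $N^s(X\otimes Y)$ is the sum of the objects $N^aX\otimes N^bY$ over the jointly injective pairs of surjections $[s]\to[a]$, $[s]\to[b]$. Such a pair has $s\leq a+b$, so $X\otimes Y$ is bounded. The diagonal $\Delta\to\Delta\times\Delta$ is left cofinal and $\otimes$ is exact in each variable. Hence $\Tot(X\otimes Y)\simeq\Tot X\otimes\Tot Y$.

It follows that $W\mapsto W^{\otimes j}$ satisfies (T1) as a functor to spectra with a $\Sigma_j$-action, since this can be checked on underlying spectra. Taking homotopy orbits is an exact functor.
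\end{proof}

\subsection{The iterates of the monad}

We use the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ in the following form \cite[Cor.~1.3]{AK02}. There is a natural tower $\Sigma^\infty\Omega^\infty W\to P_nW$, for $W\in\Sp$, with $P_0=0$ and with $n$-th fiber $(W^{\otimes n})_{h\Sigma_n}$. If $W$ is $1$-connective, then the connectivity of the map $\Sigma^\infty\Omega^\infty W\to P_nW$ tends to infinity with $n$.

Define endofunctors of $\Der(R)$ by
\[
\Gamma=R\otimes\Sigma^\infty\Omega^\infty,\qquad\Gamma_n=R\otimes P_n .
\]
Then $M^{k+1}=\Omega^\infty\Gamma^kL$. By Lemma~\ref{lem:tensor}, the functors $\Gamma_n$ and their iterates $\Gamma_n^k$ are tame.

\begin{lemma}\label{lem:iterates}
For connected $X$ there is a natural equivalence $M^{k+1}X\simeq\lim_n\Omega^\infty\Gamma_n^kLX$.
\end{lemma}
\begin{proof}
Let $W$ be $1$-connective. The $j$-th fiber of the tower is $j$-connective. So $\Gamma W$ and $\Gamma_nW$ are $1$-connective, and $\Gamma W\to\Gamma_nW$ has $n$-connective fiber. The factorization
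\[
\Gamma(\Gamma^{k-1}W)\longrightarrow\Gamma_n(\Gamma^{k-1}W)\longrightarrow\Gamma_n(\Gamma_n^{k-1}W)
\]
and (T3) show, by induction on $k$, that $\Gamma^kW\to\Gamma^k_nW$ has $n$-connective fiber. Now take $W=LX$.
\end{proof}

\subsection{Extension from Eilenberg--MacLane spaces}

A functor $\Spc_*\to\Spc$ is \emph{basic} if it has the form $\Omega^\infty\Psi L$ for a tame endofunctor $\Psi$ of $\Der(R)$. We write $\EE_*(R,S)\subseteq\Spc_*$ for the pointed version of $\EE(R,S)$. Let $\FF_N\subseteq\Der(R)_{\geq0}$ be the full subcategory of the objects $F[N]$ with $F$ a free module.

\begin{proposition}\label{prop:basic}
Let $\Psi$ be tame and $\Phi=\Omega^\infty\Psi\colon\Der(R)_{\geq0}\to\Spc$. Let $\Phi_N$ be the right Kan extension of $\Phi|_{\FF_N}$, with values in large spaces. If $S$ is infinite, then $\Phi L$ is the limit of a tower whose terms are the functors $\Phi_NL$, $N\in S$. Hence every basic functor is $\EE_*(R,S)$-extended.
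\end{proposition}
\begin{proof}
We first note two properties of $\Phi_N$.

(i) \emph{The functor $\Phi_N$ inverts maps that are isomorphisms on $\pi_i$ for $i\leq N$.} Indeed, the functors $\map(-,F[N])$ invert them.

(ii) \emph{The unit $\Phi(W)\to\Phi_N(W)$ is an equivalence if $W$ is a complex of free modules $W_N\to\dots\to W_0$.} Let $B$ be the cosimplicial module whose normalized cochain complex has $W_{N-s}$ in degree $s$. Each $B^s$ is free. So $B[N]$ is a bounded cosimplicial object with terms in $\FF_N$, and $\Tot B[N]\simeq W$. For a free module $F$, exactness gives
\[
\mathsf{RHom}_R(W,F[N])\simeq\bigl|\mathsf{RHom}_R(B^\bullet[N],F[N])\bigr|=\bigl|\Hom_R(B^\bullet,F)\bigr| .
\]
The terms on the right are connective, so $\Omega^\infty$ commutes with this realization. Thus the cone $W\to B[N]$ satisfies the hypothesis of Lemma~\ref{lem:kan}(d) for $\FF_N$, and $\Phi_N(W)\simeq\Tot\Phi(B[N])$. By (T1), this is $\Phi(W)$.

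Now put
\[
L_NX=R\otimes^{\mathbb L}_\ZZ\tau_{\leq N}(\ZZ\otimes\Sigma^\infty X).
\]
Since $\ZZ$ has global dimension one, $L_NX$ is equivalent to a complex of free $R$-modules in degrees $0,\dots,N+1$. The map $LX\to L_NX$ has $(N+1)$-connective fiber. By (T3), we have $\Phi L\simeq\lim_{N\in S}\Phi L_N$.

Let $N<N'$ be consecutive elements of $S$. By naturality of the unit and (ii), the transition map of this tower factors as
\[
\Phi L_{N'}\longrightarrow\Phi_{N'}L_{N'}\longrightarrow\Phi_{N'}L_N\simeq\Phi L_N .
\]
By (i), the middle term is $\Phi_{N'}L$. Insert these terms into the tower and pass to the cofinal subtower that they form. This proves the first statement; the initial term of a tower is immaterial. Each $\Phi_NL$ with $N\in S$ is $\EE_*(R,S)$-extended by Lemma~\ref{lem:kan}(c), and hence so is the limit.
\end{proof}

\section{\bf Completion and Eilenberg--MacLane spaces}\label{sec:main}

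Lemma~\ref{lem:iterates} applies only to connected spaces. We therefore compare $R_\infty$ with a functor $Q$ built from the completions of connected spaces. We show that the two can differ only through their values on sets, and we determine when they agree.

\subsection{The cosimplicial join}

For a space $X$, let $J^sX$ be the join of $X$ with the set $[s]=\{0,\dots,s\}$. This is a cosimplicial space under $X$. Put
\[
QX=\Tot R_\infty(J^\bullet X).
\]
There is a natural map $\nu\colon R_\infty\to Q$, which makes $Q$ a coaugmented functor. Since $Q(*)\simeq*$, we can also regard $Q$ as an endofunctor of $\Spc_*$.

If $X$ is pointed, then $J^sX$ is the cofiber of the fold map $\bigvee_{[s]}X\to X$. So it is connected, and
\begin{equation}\label{eq:join}
LJ^\bullet X\simeq\mathrm{cofib}\bigl(LX\otimes_\ZZ\ZZ[\bullet]\to LX\bigr),\qquad LJ^sX\simeq(\Sigma LX)^{\oplus s}.
\end{equation}
Here $\ZZ[\bullet]$ is the cosimplicial free abelian group on the sets $[s]$. Its normalization is $\ZZ\xrightarrow{\cong}\ZZ$ in degrees $0$ and $1$. Hence $LJ^\bullet X$ is bounded and $LX\simeq\Tot LJ^\bullet X$.

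\begin{proposition}\label{prop:Q}\
\begin{itemize}
\item[(a)] Let $P$ be an endofunctor of $\Spc_*$ with $LP\simeq\Psi L$ for some tame $\Psi$. Then $QP$ is an iterated limit of basic functors. In particular, this holds for $Q$ itself.
\item[(b)] The map $\nu\colon R_\infty X\to QX$ is an equivalence for connected $X$.
\item[(c)] The functor $Q$ preserves the product of any two nonempty spaces.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lem:iterates} and \eqref{eq:join}, the functor $M^{k+1}J^sP$ is the limit of the basic functors $\Omega^\infty\Gamma_n^k\bigl((\Sigma\Psi L)^{\oplus s}\bigr)$. Now totalize over $k$ and $s$.

(b) Choose a base point. By (T1), we have $\Omega^\infty\Gamma_n^kLX\simeq\Tot\Omega^\infty\Gamma_n^kLJ^\bullet X$. Since $X$ and all $J^sX$ are connected, the limit over $n$ gives $M^{k+1}X\simeq\Tot M^{k+1}J^\bullet X$. Now totalize over $k$.

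(c) Let $\DD^+=\EE_*(R,\NN\setminus\{0\})$; it contains $*=K(0,1)$. By (a), (b) and Proposition~\ref{prop:basic}, we have $Q\simeq T_{\DD^+}$ on pointed spaces. There is a natural splitting
\[
L(X\times Y)\simeq LX\oplus LY\oplus(LX\otimes_RLY).
\]
By Lemma~\ref{lem:tensor}, part (a) applies to $P(Z)=Z\times Z$ and to $P(X)=X\times Y$. So the hypotheses of Lemma~\ref{lem:product} hold.
\end{proof}

\subsection{Disconnected spaces}

\begin{lemma}\label{lem:fiber}
Let $p\colon X\to E$ be a map to a nonempty set, with nonempty fibers $X_e$. Then $QX_e$ is the fiber of $QX\to QE$ over $e$.
\end{lemma}
\begin{proof}
The comparison map from $QX_e$ to this fiber is natural in $X\in\Spc_{/E}$. For the projection $X\times E\to E$ it is an equivalence, by Proposition~\ref{prop:Q}(c). So it is enough to show that $X$ is a retract of $X\times E$ over $E$. Choose retractions $r_e\colon X\to X_e$, and let $m\colon X\times E\to X$ be given by $r_e$ on $X\times\{e\}$. Then $m\circ(\id,p)$ is the identity over $E$.
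\end{proof}

\begin{corollary}\label{cor:pullback}
For nonempty $X$, there is a natural equivalence
\[
R_\infty X\simeq QX\times_{Q\pi_0X}\pi_0X .
\]
\end{corollary}
\begin{proof}
Use the naturality square of $\nu$ for $X\to\pi_0X$, and identify $R_\infty\pi_0X$ with $\pi_0X$. The functor $R_\infty$ commutes with disjoint unions. So, by Lemma~\ref{lem:fiber}, the induced map on fibers over a component $e$ is $R_\infty X_e\to QX_e$. This is an equivalence by Proposition~\ref{prop:Q}(b).
\end{proof}

\begin{lemma}\label{lem:sets}
If $R$ is not split, then $Q$ preserves every nonempty set.
\end{lemma}
\begin{proof}
Regard $S^0=\{0,1\}$ as the ring $\ZZ/2$, pointed by $0$, and put $B=Q(S^0)$. By Proposition~\ref{prop:Q}(c), $B$ is a ring up to homotopy in which $x\cdot x=x$. For $i\geq1$, multiplication induces a homomorphism $\pi_i(B,0)^2\to\pi_i(B,0)$. It vanishes on both factors and is the identity on the diagonal, so $\pi_i(B,0)=0$. Since $B$ is a group under addition, it is a discrete Boolean ring. We claim that $B=\{0,1\}$.

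View $\Id$, $Q$ and $M$ as functors $\Spc_*\to\Spc$. The functor $M$ is basic, and $Q$ preserves the category $\DD^+$ of the proof of Proposition~\ref{prop:Q}. So Lemma~\ref{lem:kan}(a) gives a map $\chi\colon Q\to M$ under $\Id$. Fix $b\in B$, and put $e=\chi(b)\in M(S^0)=R$. The action $S^0\times X\to S^0\wedge X=X$ induces an action of the multiplicative monoid $B$ on $QX$. Let $\theta_b\colon Q\to Q$ be the action of $b$.

By the Yoneda lemma, a natural map $\Id\to M$ is determined by the image of $1\in S^0$. Hence $\chi\theta_b\eta\colon\Id\to M$ is $e$ times the unit of $M$. Evaluate this on $K(F,n)\simeq QK(F,n)$, for $F$ free and $n\geq1$, and apply $\pi_n$. We get
\[
1\otimes\theta_b(x)=e\otimes x\quad\text{in }R\otimes_\ZZ F,\qquad x\in F .
\]
So $\theta_b(x)=ex$, and $1\otimes e=e\otimes1$ in $R\otimes_\ZZ R$. Since $b^2=b$, we also have $e^2=e$. It follows that $e\otimes(1-e)=0$, that is, $eR\otimes_\ZZ(1-e)R=0$. As $R$ is not split, $e$ is $0$ or $1$.

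If $e=1$, then $\theta_b$ is an equivalence on $\DD^+$. It is then an equivalence everywhere, because $Q$ is $\DD^+$-extended. So $b$ is an invertible idempotent of $B$, and $b=1$.

For the case $e=0$ we use the identity $\chi(b)+\chi(1-b)=1$. To prove it, let $p_1,p_2,\nabla\colon S^0\vee S^0\to S^0$ be the two projections and the fold map, so that $M\nabla=Mp_1+Mp_2$. The unpointed map $x\mapsto(x,1-x)$ sends $b$ to a point of $Q(S^0\vee S^0)$, whose images under these three maps are $b$, $1-b$ and $1$. Naturality of $\chi$ gives the identity. So $e=0$ implies $1-b=1$. Finally, $\chi(0)\neq\chi(1)$, and the claim is proved.

By Lemma~\ref{lem:fiber}, we now have $Q(E_0\sqcup E_1)\simeq QE_0\sqcup QE_1$ for nonempty sets $E_0$, $E_1$. So $Q$ preserves nonempty finite sets. Let $E$ be an infinite pointed set and $\xi\in QE$. The element $\chi(\xi)$ of the free module $ME$ is supported on a finite pointed subset $E_0$. Let $p\colon E\to S^0$ be the characteristic function of $E\setminus E_0$. Then $\chi(Qp(\xi))=0$, so $Qp(\xi)=0$, and $\xi$ lies in the summand $QE_0\simeq E_0$. Thus every component of $QE$ is contractible and meets $E$. Maps to $S^0$ show that distinct points of $E$ lie in distinct components.
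\end{proof}

\subsection{The characterization}

\begin{theorem}\label{th:main}
For a nonzero commutative ring $R$ and a set $S\subseteq\NN$, the following are equivalent.
\begin{itemize}
\item[(a)] $R_\infty\simeq T_{\EE(R,S)}$ as coaugmented functors.
\item[(b)] $R_\infty\simeq T_{\KK(R,S)}$ as coaugmented functors.
\item[(c)] The set $S$ is infinite, and either $0\in S$ or $R$ is not split.
\end{itemize}
The same holds for pointed spaces.
\end{theorem}
\begin{proof}
Since $R_\infty$ preserves $\KK(R)$, conditions (a) and (b) say that it is extended from the respective subcategories. So (a) implies (b), by Lemma~\ref{lem:kan}(b).

(c)$\Rightarrow$(a). We start with pointed spaces. By Propositions \ref{prop:basic} and \ref{prop:Q}(a), the functor $Q$ is $\EE_*(R,S)$-extended. If $R$ is not split, then $R_\infty\simeq Q$ by Corollary~\ref{cor:pullback} and Lemma~\ref{lem:sets}, and we are done.

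Suppose that $0\in S$. By Lemma~\ref{lem:kan}(c), the functors $\pi_0$ and $Q\pi_0$ are extended from pointed sets. Every pointed set is a retract of the underlying pointed set of a free module. So these two functors are $\EE_*(R,S)$-extended, and by Corollary~\ref{cor:pullback} so is $R_\infty$.

We pass to unpointed spaces. By Lemma~\ref{lem:kan}(c), the functor $X\mapsto R_\infty(X_+)$ is $\EE(R,S)$-extended. The space $R_\infty X$ is naturally the fiber of $R_\infty(X_+)\to R_\infty S^0\simeq S^0$ over $1$. So $R_\infty$ is $\EE(R,S)$-extended, by Lemma~\ref{lem:kan}(a) and (e).

(b)$\Rightarrow$(c). If $S\subseteq\{0,\dots,N\}$, then all values of $T_{\KK(R,S)}$ are $N$-truncated, whereas $R_\infty$ preserves $K(R,N+1)$. So $S$ is infinite.

Suppose that $0\notin S$ and $R=R_1\times R_2$, with $R_i\neq0$ and $R_1\otimes_\ZZ R_2=0$. The connective ring spectrum $HR_1\otimes HR_2$ has $\pi_0=0$, so it vanishes. Every $R$-module has the form $A=A_1\times A_2$, and $HR_1\otimes HA_2=0$. The Goodwillie tower then shows that $K(A_2,n)$ is $R_1$-acyclic for $n\geq1$. So $(R_1)_\infty K(A,n)\simeq K(A_1,n)$, and symmetrically for $R_2$. Hence the coaugmented functor
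\[
G=(R_1)_\infty\times(R_2)_\infty
\]
preserves $\KK(R,S)$, and (b) gives a map $\varphi\colon G\to R_\infty$ of coaugmented functors.

For pointed $X$, consider the natural map $\varphi\circ(\eta,*)\colon X\to R_\infty X$. It is classified by a point of $R_\infty S^0\simeq S^0$, so it is either the unit or constant. But on $K(R,n)$, for $n\in S$, it induces the projection of $R$ onto its factor $R_1$. This is neither an isomorphism nor zero, a contradiction.
\end{proof}

Taking $S=\NN$ and applying \cite[Th.~5.5]{FI25}, we obtain the following.

\begin{corollary}\label{cor:terminal}
$R_\infty$ is the terminal coaugmented functor, and the terminal $\infty$-monad, preserving the spaces $K(F,n)$, where $F$ is a free $R$-module and $n\geq0$.
\end{corollary}

\section{\bf Small subcategories}\label{sec:small}

We now ask whether the ranks of the free modules can be bounded. A measurable cardinal gives an obstruction. Above all measurable cardinals, a strongly compact cardinal gives a positive answer. For an ultrafilter $\UU$ and a set or space $X$, we write $X^\UU=\colim_{A\in\UU}X^A$ for the ultrapower.

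\subsection{The obstruction}

\begin{proposition}\label{prop:measurable}
Let $\kappa$ be a measurable cardinal and $N\geq0$. Let $\DD\subseteq\Spc$ be a full subcategory with $|\pi_n(Y,y)|<\kappa$ for all $Y\in\DD$, $y\in Y$ and $n>N$. Then $R_\infty$ is not equivalent to $T_\DD$.
\end{proposition}
\begin{proof}
Let $\UU$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. The functor $(-)^\UU$ preserves finite limits and connected spaces, and it takes homotopy groups to their ultrapowers. Moreover, $A^\UU=A$ for a set $A$ with $|A|<\kappa$. Put
\[
GX=X^\UU\times_{(\tau_{\leq N}X)^\UU}\tau_{\leq N}X .
\]
The fibers of $GX\to\tau_{\leq N}X$ are the ultrapowers of the fibers of $X\to\tau_{\leq N}X$. So $G$ preserves $\DD$.

If $R_\infty\simeq T_\DD$, there is a map $G\to R_\infty$ of coaugmented functors. For $n>N$ we have $GK(F,n)=K(F^\UU,n)$. We obtain a retraction $\rho_F\colon F^\UU\to F$ that is natural in the free module $F$.

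Let $F$ have basis $(x_\alpha)_{\alpha<\kappa}$, and let $x\in F^\UU$ be the class of $\alpha\mapsto x_\alpha$. Define $f\colon F\to R$ by $f(x_\alpha)=0$ if $x_\alpha$ occurs in $\rho_F(x)$, and $f(x_\alpha)=1$ otherwise. Then $f(\rho_Fx)=0$. On the other hand, $f^\UU(x)=1$, because $\UU$ is nonprincipal, and so $\rho_R(f^\UU x)=1$. This contradicts naturality.
\end{proof}

\begin{corollary}\label{cor:unbounded}
Suppose that there is a proper class of measurable cardinals. Then $R_\infty$ is not equivalent to $T_\DD$ for any small $\DD$. If $R$ is a field and $\DD\subseteq\KK(R)$, then $R_\infty\simeq T_\DD$ if and only if, for infinitely many $n$, the groups $\pi_nY$, $Y\in\DD$, have unbounded cardinality.
\end{corollary}
\begin{proof}
The first statement and the ``only if'' part follow from Proposition~\ref{prop:measurable}. For the converse, let $S$ be the infinite set of such degrees $n\geq1$. Since $R$ is a field, every object of $\EE(R,S)$ is a retract of an object of $\DD$. By Theorem~\ref{th:main} and Lemma~\ref{lem:kan}(b), the functor $R_\infty$ is $\DD$-extended. It also preserves $\DD$.
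\end{proof}

\subsection{A single space}

Recall that an uncountable regular cardinal $\kappa$ is strongly compact if every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. In this subsection we assume that such a $\kappa$ exists and that the measurable cardinals are bounded. We fix an infinite cardinal $\lambda\geq|R|$ that is larger than every measurable cardinal and satisfies $\lambda^\kappa=\lambda$. For example, $\lambda=2^\mu$ works for all large $\mu$.

\begin{lemma}\label{lem:quotients}
Let $E$ be a pointed set, and let $P$ range over its quotients of cardinality at most $\lambda$. Then $E=\lim P$. If $H\colon\Set_*\to\Sp$ preserves filtered colimits, then $\Omega^\infty H(E)\simeq\lim\Omega^\infty H(P)$.
\end{lemma}
\begin{proof}
A point of $\lim P$ is an ultrafilter on $E$ that contains a piece of every partition into at most $\lambda$ pieces. Such an ultrafilter is $\lambda^+$-complete. If it were nonprincipal, its completeness would be a measurable cardinal above $\lambda$. So $E=\lim P$.

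Let $I$ be the poset of these quotients, ordered by refinement. Since $\lambda^\kappa=\lambda$, any family of fewer than $\kappa$ elements of $I$ has an upper bound. So the final segments of $I$ generate a proper $\kappa$-complete filter, which extends to a $\kappa$-complete ultrafilter. Theorem~\ref{th:vanishing} in the appendix gives
\[
\lim\pi_tH(P)=\pi_tH(E),\qquad{\lim}^s\,\pi_tH(P)=0\quad(s>0).
\]
By induction on $n$, we get $\tau_{[0,n]}H(E)\simeq\lim\tau_{[0,n]}H(P)$ in spectra. Apply $\Omega^\infty$ and take the limit over $n$.
\end{proof}

\begin{theorem}\label{th:small}
Under these assumptions, let $S$ satisfy condition \textup{(c)} of Theorem~\ref{th:main}. Then $R_\infty\simeq T_\DD$, where $\DD$ is spanned by the spaces $K(R^{(\lambda)},n)$, $n\in S$. Moreover, $R_\infty$ is the terminal coaugmented functor, and the terminal $\infty$-monad, preserving the single space
\[
K=\prod_{n\geq0}K(R^{(\lambda)},n).
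\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:kan}(b), we may add to $\DD$ the spaces $K(F,n)$, $n\in S$, with $F$ free of rank at most $\lambda$. Let $\DD_*$ be the pointed version of $\DD$. We follow the proof of (c)$\Rightarrow$(a) in Theorem~\ref{th:main}. It suffices to prove that basic functors are $\DD_*$-extended and, when $0\in S$, that $\pi_0$ and $Q\pi_0$ are $\DD_*$-extended.

Let $\Phi$ and $\Phi_N$ be as in Proposition~\ref{prop:basic}, and let $\FF_N^\lambda\subseteq\FF_N$ be given by the modules of rank at most $\lambda$. Every free module has the form $LE$ for a pointed set $E$. A free module $F$ of rank at most $\lambda$ has cardinality at most $\lambda$. So, with $P$ as in Lemma~\ref{lem:quotients},
\[
\colim_P\Hom_R(LP,F)=\Hom_R(LE,F).
\]
Thus the cone $LE[N]\to LP[N]$ has its terms in $\FF_N^\lambda$ and satisfies the hypothesis of Lemma~\ref{lem:kan}(d) for $\FF_N^\lambda$. By (T2) and Lemma~\ref{lem:quotients}, the functor $\Phi$ takes it to a limit cone. Hence $\Phi|_{\FF_N}$ agrees with its right Kan extension from $\FF_N^\lambda$. By Lemma~\ref{lem:kan}(b), the functor $\Phi_N$ is $\FF_N^\lambda$-extended. Now Lemma~\ref{lem:kan}(c) and Proposition~\ref{prop:basic} show that $\Phi L$ is $\DD_*$-extended.

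The same argument, applied to the cone $E\to P$, shows that the restriction of a basic functor to $\Set_*$ is extended from pointed sets of cardinality at most $\lambda$. So the same is true for $Q|_{\Set_*}$. It is true for the inclusion $\Set_*\to\Spc$ because $E=\lim P$. All these sets are retracts of $R^{(\lambda)}$. So $\pi_0$ and $Q\pi_0$ are $\DD_*$-extended when $0\in S$, and $R_\infty\simeq T_\DD$.

Finally, take $S=\NN$. Each $K(R^{(\lambda)},n)$ is a retract of $K$, so $R_\infty$ is $\{K\}$-extended. It preserves $K$, and \cite[Th.~5.5]{FI25} gives the universal properties.
\end{proof}

\section{\bf Appendix}

This appendix proves the vanishing theorem used in Lemma~\ref{lem:quotients}.

\begin{theorem}\label{th:vanishing}
Let $I$ be a poset with a countably complete ultrafilter $\UU$ that contains all the final segments $\{j\mid j\geq i\}$. Let $(P_i)_{i\in I}$ be an inverse system of pointed sets, and let $G\colon\Set_*\to\Ab$ preserve filtered colimits. Then
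\[
G(\lim P_i)\cong\lim G(P_i),\qquad{\lim}^s\,G(P_i)=0\quad(s>0).
\]
\end{theorem}

The hypothesis implies that every countable subset of $I$ has an upper bound. The proof is an induction on $s$, for which we need a larger class of systems.

\subsection{Marked sets}

Let $\Set_m$ be the category of pointed sets $P$ equipped with $m$ pointed subsets $P^1,\dots,P^m$, called marks. Its morphisms are the pointed maps that send each mark into the corresponding mark. Thus $\Set_0=\Set_*$. Limits are computed on the underlying sets and on each mark.

A pointed subset $F\subseteq P$ carries the induced marks. Collapsing its complement to the base point exhibits $F$ as a retract of $P$. So $G(F)\subseteq G(P)$ for every functor $G\colon\Set_m\to\Ab$. The corresponding idempotents of $P$ satisfy $e_Fe_{F'}=e_{F\cap F'}$, and hence $G(F)\cap G(F')=G(F\cap F')$.

We call $G$ \emph{finitary} if $G(P)$ is the union of the groups $G(F)$ over finite $F\subseteq P$. Then each $x\in G(P)$ lies in $G(F)$ for a least finite $F$, denoted by $\supp x$. For a morphism $f$ we have $\supp(G(f)x)\subseteq f(\supp x)$.

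\begin{lemma}\label{lem:lim0}
If $G\colon\Set_m\to\Ab$ is finitary and $(P_i)_{i\in I}$ is an inverse system in $\Set_m$, then $G(\lim P_i)\cong\lim G(P_i)$.
\end{lemma}
\begin{proof}
For large $i$, a given finite pointed subset of $\lim P_i$ maps isomorphically onto its image in $P_i$. This proves injectivity.

Let $(x_i)\in\lim G(P_i)$ and $F_i=\supp x_i$. For $j\geq i$, the image of $F_j$ contains $F_i$. So the integers $|F_i|$ are nondecreasing. They are bounded, because countable subsets of $I$ are bounded. Hence they are eventually constant, and from then on the transition maps restrict to bijections $F_j\to F_i$.

In this range the integers $\sum_a|F_i\cap P_i^a|$ are nonincreasing, so they too are eventually constant. From then on the maps $F_j\to F_i$ are isomorphisms in $\Set_m$. Let $F$ be their limit. Then $(x_i)$ comes from an element of $G(F)$ through the morphism $F\to\lim P_i$.
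\end{proof}

\subsection{Ultrapowers}

For a finitary functor $G$ on $\Set_m$, put
\[
G^+(P)=\bigcup_{F\subseteq P\text{ finite}}G(F)^\UU\ \subseteq\ G(P)^\UU .
\]
This is a finitary functor containing $G$. We give $P^\UU$ the marks $(P^a)^\UU$, and regard $P$ as a subset of $P^\UU$.

\begin{lemma}\label{lem:ultra}
There is a natural isomorphism $G^+(P^\UU)\cong G(P)^\UU$ compatible with the inclusions of $G(P)$.
\end{lemma}
\begin{proof}
Let $F\subseteq P^\UU$ be a finite pointed subset. Choosing representatives of its elements gives maps $f_u\colon F\to P$, $u\in I$. For almost all $u$, they are isomorphisms onto their images in $\Set_m$. So $(x_u)\mapsto(G(f_u)x_u)$ is an injection $G(F)^\UU\to G(P)^\UU$. These injections are compatible as $F$ grows, and they define a natural injection $G^+(P^\UU)\to G(P)^\UU$ under $G(P)$.

Let $(y_u)\in G(P)^\UU$. There are countably many isomorphism types of finite objects of $\Set_m$, and $\UU$ is countably complete. So, for almost all $u$, there are isomorphisms from one fixed object $F$ to $\supp y_u$. Together they embed $F$ in $P^\UU$, and $(y_u)$ comes from $G(F)^\UU$.
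\end{proof}

\begin{lemma}\label{lem:zero}
For any inverse system of abelian groups $(A_i)_{i\in I}$ and any $s>0$, the map $\lim^sA_i\to\lim^sA_i^\UU$ is zero.
\end{lemma}
\begin{proof}
Take a cocycle $c$ in the standard complex, with $c(i_0,\dots,i_s)\in A_{i_0}$ for $i_0\leq\dots\leq i_s$. Let $h(i_0,\dots,i_{s-1})\in A_{i_0}^\UU$ be the class of the function $u\mapsto c(i_0,\dots,i_{s-1},u)$, which is defined for almost all $u$. The cocycle identity at $(i_0,\dots,i_s,u)$ says that $\delta h=(-1)^sc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vanishing}]
The first statement is Lemma~\ref{lem:lim0}. We prove the second by induction on $s$, simultaneously for all $m$, all finitary $G$ on $\Set_m$ and all inverse systems in $\Set_m$.

Write an object of $\Set_{m+1}$ as a pair $(P,P')$, where $P\in\Set_m$ and $P'$ is the last mark. The functor
\[
G'(P,P')=G^+(P)/G(P')
\]
on $\Set_{m+1}$ is finitary. By Lemma~\ref{lem:ultra}, there is an exact sequence of inverse systems
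\[
0\longrightarrow G(P_i)\longrightarrow G^+(P_i^\UU)\longrightarrow G'(P_i^\UU,P_i)\longrightarrow0,
\]
whose middle term is $G(P_i)^\UU$. By Lemma~\ref{lem:zero}, the connecting map
\[
{\lim}^{s-1}\,G'(P_i^\UU,P_i)\longrightarrow{\lim}^s\,G(P_i)
\]
is surjective for all $s>0$.

For $s=1$ this map is zero. Indeed, Lemma~\ref{lem:lim0} identifies the preceding map of the long exact sequence with the surjection
\[
G^+(\lim P_i^\UU)\longrightarrow G'(\lim P_i^\UU,\lim P_i).
\]
For $s>1$ the source of the connecting map vanishes by induction. In both cases $\lim^sG(P_i)=0$.
\end{proof}

\end{document}
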